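\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Bivariate APN functions from Dillon's method:\\ all exponents and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calderini, Li and Villa constructed a biprojective APN family F1 over $\F_{2^{2m}}$ for every exponent $k$ coprime to $m$, and a second family F2 by adding terms $x^{2^i}y^{2^i}$ to F1 when $k=1$. We extend F2 to every $k$. The resulting functions have Gold-like Walsh spectrum. For $m\ge 13$ they form exactly $\varphi(m)$ CCZ-classes, none of which contains a biprojective function. We also prove a converse. For $m$ larger than an absolute constant and for every $k$, any APN function obtained by adding such terms to F1 is equivalent to F1, to Carlet's function, or to a member of our family.
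\end{abstract}

\section{Introduction}

A function $F$ from a finite field of characteristic two to itself is almost perfect nonlinear (APN) if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\neq0$. Used as S-boxes, these functions give the best possible protection against differential attacks. They are studied up to CCZ-equivalence, and few infinite families are known.

Many families over $\F_{2^{2m}}$ are written as pairs of polynomials in $x,y\in\F_{2^m}$. G\"olo\u{g}lu \cite{Gol} introduced biprojective functions and found two such families for $3\nmid m$. Following Dillon's method, Li, Zhou, Li and Qu \cite{LZLQ} added terms $x^{2^i}y^{2^i}$ to one member of the first family. Calderini, Li and Villa \cite{CLV} removed the condition $3\nmid m$ from both constructions. Their family F1 has an arbitrary exponent $k$ coprime to $m$, whereas their perturbed family F2 has $k=1$. The equivalence classes and Walsh spectra of F1 were determined by K\"olsch \cite{Kol}.

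Recently, Helleseth, Ichanska and Kaleyski \cite{HIK} found a switching neighbour of the function in \cite{LZLQ}, and conjectured two more families with exponent $(m-1)/2$. Shi, Qu and Li \cite{SQL} proved this conjecture, and Calderini \cite{Cal} extended all three families to $3\mid m$. As reported in \cite{Cal}, Ichanska and Kaleyski \cite{IK} define families of this type for a general exponent and conjecture their APN property. The expectation that other exponents should work is therefore due to them. We know \cite{IK} only through \cite{Cal}, and have compared its functions with ours only in the cases treated there.

In this work we prove three results.
\begin{itemize}
\item For all $m$ and all $k$ coprime to $m$ we obtain an APN function $F_k$ (Theorem~\ref{th:main}). The four families above are the cases in Table~\ref{tab}.
\item For $m\geq13$, the functions $F_k$ and $F_l$ are CCZ-equivalent exactly when $l\equiv\pm k\pmod{2m}$ (Theorem~\ref{th:equiv}). This gives $\varphi(m)$ classes, of which the earlier families account for at most four.
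\item For $m\ge m_0$, where $m_0$ does not depend on $k$, we list all APN functions that arise by adding terms $\sum_i(a_ix^{2^i}y^{2^i},b_ix^{2^i}y^{2^i})$ to F1 (Theorem~\ref{th:class}).
\end{itemize}

\section{Preliminaries}

Let $m\geq2$, $K=\F_{2^m}$ and $V=K^2$. Let $\Kb$ be an algebraic closure of $K$. We write $\Tr$ for the absolute trace of $K$, $\tr$ for the trace of a matrix, and $[v,w]=\det(v\,|\,w)$. Let $k$ be a positive integer coprime to $m$, let $q=2^k$, and let $\sigma$ be the automorphism $x\mapsto x^q$ of $K$. For a matrix $Y$ over $\Kb$, we denote by $Y^{(q)}$ its entrywise $q$-th power, also written $Y^\sigma$ if the entries are in $K$. Put
\[
t_k(s)=s+s^2+\dots+s^{2^{k-1}},\qquad\text{so that}\qquad t_k(u^2+u)=u^q+u .
\]
On $K$ we have $t_{k+m}=t_k+\Tr$ and $t_{2k}=t_k+t_k^\sigma$. In particular $t_k$ depends only on $k$ modulo $2m$, which gives a meaning to $t_{-k}$.

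The \emph{polar form} of a quadratic function $F$ is $F(v+w)+F(v)+F(w)+F(0)$. The function is APN if and only if this form vanishes only on $\F_2$-dependent pairs. Two functions $F,F'$ are \emph{EA-equivalent} if $F'=A_1\circ F\circ A_2+A_3$ with $A_i$ affine and $A_1,A_2$ bijective. For quadratic APN functions this is the same as CCZ-equivalence \cite{Yos}.

Fix $\alpha\in K$ such that $x^{q+1}+x+\alpha$ has no root in $K$. Such elements exist \cite{Blu}. Put
\[
f=x^{q+1}+xy^q+\alpha y^{q+1},\qquad g=x^{q^2+1}+\alpha x^{q^2}y+(1+\alpha)^qxy^{q^2}+\alpha y^{q^2+1}.
\]

\begin{theorem}[\cite{CLV}]
The function $(f,g)$ is APN (family F1). If $k=1$, so is the function $(f+xy,\ g+xy+\alpha x^2y^2)$ (family F2).
\end{theorem}

\begin{theorem}[\cite{KKK}]\label{th:kkk}
Let $F$ be a quadratic APN function over $\F_{2^{2m}}$ with $F(0)=0$, all of whose nonzero values are taken at least three times. Then $F$ is $3$-to-$1$ on the nonzero elements and has Gold-like Walsh spectrum: its nonzero components have Walsh values in $\{0,\pm2^m,\pm2^{m+1}\}$.
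\end{theorem}

As in \cite{SQL,Cal}, we write $f$ and $g$ as determinants. Call a map $T(v)=Mv^\sigma$ \emph{admissible} if $M\in\SL_2(K)$ and $T$ leaves no line of $V$ invariant. For $v=(x,y)$ and $i=1,2$, put $f_i(v)=[v,T^iv]$. The polar forms of $xy$, $f_1$ and $f_2$ are
\[
B_0(v,w)=[v,w],\qquad B_i(v,w)=[v,T^iw]+[w,T^iv]\quad(i=1,2).
\]
For $M=\alpha^{-1/2}\mat0\alpha11$ we get $f=\alpha^{1/2}f_1$ and $g=\alpha^{(q+1)/2}f_2$. This $T$ is admissible because $f$ vanishes only at $0$. Up to scaling the two coordinates, the functions obtained from F1 by Dillon's method are thus
\[
F_{L_1,L_2}=\bigl(f_1+L_1(xy),\ f_2+L_2(xy)\bigr),\qquad L_1,L_2:K\to K\text{ additive}.
\]
Two operations preserve their equivalence class.
\begin{itemize}
\item \emph{Scaling.} The substitution $v\mapsto\rho v$, with $\rho\in K^*$, replaces $L_i(s)$ by $\rho^{-q^i-1}L_i(\rho^2s)$.
\item \emph{Reflection.} Since $[Tv,Tw]=[v,w]^\sigma$, we have $[v,T^{-i}v]=f_i(v)^{\sigma^{-i}}$. So we may replace $(\sigma,T,L_1,L_2)$ by $(\sigma^{-1},T^{-1},L_1^{\sigma^{-1}},L_2^{\sigma^{-2}})$. This takes $(t_k,t_{2k})$ to $(t_{-k},t_{-2k})$.
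\end{itemize}

The next lemma is essentially known (compare \cite{Kol,Cal}). It shows that the choice of $T$, and hence of $\alpha$, does not affect the EA-class of $F_{L_1,L_2}$.

\begin{lemma}\label{lm:J}
Let $T$ be admissible and $J=T^m$. Then $J\in\SL_2(K)$ and $J^2+J+1=0$. The $K$-linear maps commuting with $T$ form the field $\F_2[J]$. Any two admissible maps for $\sigma$ are conjugate under $\SL_2(K)$.
\end{lemma}
\begin{proof}
The map $J$ is $K$-linear, has determinant $1$ and commutes with $T$. Hence $\tr J\in\F_2$. If $\tr J=0$, then $T^m=1$ on the nonzero space $\ker(J+1)$, and Hilbert's Theorem 90 gives a nonzero fixed vector of $T$. So $\tr J=1$. Thus $V$ is a module over $K[t;\sigma]/(t^{2m}+t^m+1)\cong M_m(\F_4)$. By dimension it is the unique simple module, whose endomorphism ring is $\F_4$. Finally, the determinant of a map conjugating two admissible maps is fixed by $\sigma$, so it is $1$.
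\end{proof}

\section{A family of APN functions from Dillon's method}

Call $b\in K^3$ \emph{attained} if $b=(B_0,B_1,B_2)(v,w)$ for some $v,w\in V$. If $v\ne0$ and $B_0(v,w)=0$, then $w=av$ and $B_1(v,w)=(a^q+a)f_1(v)$, which vanishes only for $a\in\F_2$. Therefore
\begin{equation}\label{eq:crit}
F_{L_1,L_2}\text{ is APN}\iff (s,L_1(s),L_2(s))\text{ is not attained for any }s\in K^*.
\end{equation}
Let $P=(v\,|\,w)$ have determinant $s\ne0$, and put $X=P^{-1}MP^\sigma$. The matrices $PX$ and $PXX^\sigma$ have columns $Tv,Tw$ and $T^2v,T^2w$ respectively. Hence
\begin{equation}\label{eq:X}
\det X=s^{q-1},\qquad B_1(v,w)=s\tr X,\qquad B_2(v,w)=s\tr(XX^\sigma).
\end{equation}
These trace equations, and the idea of finding a Frobenius-stable eigenline of $X$, appear in \cite{SQL} for the exponent $(m-1)/2$. The following lemma treats all exponents together.

\begin{lemma}\label{lm:key}
Let $u_1,u_2\in\F_{2^{2m}}^*$. Then $\bigl(u_1u_2,\ u_1u_2^q+u_2u_1^q,\ u_1u_2^{q^2}+u_2u_1^{q^2}\bigr)$ is not attained.
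\end{lemma}
\begin{proof}
Suppose it is, and put $r_j=u_j^{q-1}$. By \eqref{eq:X}, the eigenvalues of $X$ are $r_1,r_2$, and $\tr(XX^\sigma)=r_1^{q+1}+r_2^{q+1}$. Expanding gives
\[
\tr\bigl((X+r_2)(X+r_1)^{(q)}\bigr)=0 .
\]
Assume that $X$ is not scalar, and let $\ell_j$ be its eigenline for $r_j$. The first factor has image $\ell_1$ and kernel $\ell_2$. The second has image $\ell_2^{(q)}$ and kernel $\ell_1^{(q)}$. A product of two matrices of rank one has trace zero only if the image of one lies in the kernel of the other. So $\ell_j^{(q)}=\ell_j$ for some $j$.

It follows that there is a nonzero $p\in\F_{2^{2m}}^2$ with $p^{(q)}=p$ and $Xp=r_jp$. This is also true if $X$ is scalar. The vector $z=u_j^{-1}Pp$ satisfies $Mz^{(q)}=u_j^{-q}PXp=z$. Iterating $2m$ times gives $J^2z=z$, contrary to Lemma~\ref{lm:J}.
\end{proof}

\begin{theorem}[Family $F_k$]\label{th:main}
Let $\gcd(k,m)=1$ and $q=2^k$, and let $x^{q+1}+x+\alpha$ have no root in $\F_{2^m}$. Then
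\[
F_k(x,y)=\Bigl(f(x,y)+\alpha^{1/2}\sum_{i=0}^{k-1}(xy)^{2^i},\ \ g(x,y)+\alpha^{(q+1)/2}\sum_{i=0}^{2k-1}(xy)^{2^i}\Bigr)
\]
is APN. It is EA-equivalent to a $3$-to-$1$ function and has Gold-like Walsh spectrum.
\end{theorem}
\begin{proof}
We may identify $F_k$ with $F_{t_k,t_{2k}}$. Given $s\in K^*$, choose $u\in\F_{2^{2m}}$ with $u^2+u=s$. For $(u_1,u_2)=(u,u+1)$, the triple in Lemma~\ref{lm:key} is $(s,t_k(s),t_{2k}(s))$. So $F_k$ is APN by \eqref{eq:crit}.

The quadratic form $[v,Jv]$ has polar form $(\tr J)B_0=B_0$. Writing it in place of $xy$ changes $F_k$ by an additive map. The new function is invariant under $J$, which has order three and no nonzero fixed vector. Theorem~\ref{th:kkk} now applies.
\end{proof}

Scaling $F_1$ with $\rho^2=\alpha$ gives exactly F2. Table~\ref{tab} lists the previously proved cases, up to equivalence.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
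\hline
$k$&$\alpha=1$, $3\nmid m$&general $\alpha$\\ \hline\hline
$1$&\cite{LZLQ}&\cite{CLV}\\ \hline
$m+1$&\cite{HIK,IK}&\cite[Theorem D]{Cal}\\ \hline
$(m-1)/2$ and $(3m-1)/2$, with $m$ odd&\cite{SQL}&\cite[Theorem E]{Cal}\\ \hline
\end{tabular}
\caption{Known members of the family $F_k$}\label{tab}
\end{table}

\subsection{New APN functions from the family}

We distinguish our functions by extending scalars and locating the forms of small rank, in the spirit of the Kipnis--Shamir attack on HFE \cite{KS}. Throughout this subsection $m\geq13$.

For a quadratic $F:V\to K^2$, let $U(F)$ be the $\Kb$-span of the $2^j$-th powers of the two coordinates of its polar form. This is a subspace of $\Lambda^2V^\vee$, where $V^\vee=\mathrm{Hom}_{\F_2}(V,\Kb)$. If $F'=A_1\circ F\circ A_2+A_3$ and $A$ is the linear part of $A_2$, then $A^*U(F)=U(F')$. So the order of
\[
\Aut(F)=\{A\in\mathrm{GL}_{\F_2}(V):A^*U(F)=U(F)\}
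\]
is an EA-invariant.

Put $U_k=U(F_k)$ and $D=1+T$. By Lemma~\ref{lm:J}, $D$ is bijective with inverse $J(1+T+\dots+T^{m-1})$. Direct expansion gives
\[
D^*B_0=B_0+B_0^\sigma+B_1,\qquad \Theta:=D^*B_1=B_1+B_1^\sigma+B_2 .
\]
Thus $U_k$ is spanned by the conjugates of $\Psi=B_1+t_k(B_0)$ and of $\Theta$. Write $\Theta_i=\Theta^{\sigma^i}$.

Let $\omega\in\F_4\setminus\F_2$. Choose $K$-linear maps $\xi,\eta:V\to\Kb$ with $\xi J=\omega\xi$, $\eta J=\omega^2\eta$ and $\xi\wedge\eta=B_0$. Put $\xi_i=\xi T^i$ and $\eta_i=\eta T^i$. As $i$ runs through any $m$ consecutive integers, these maps form a basis of $V^\vee$. So do $\xi_i'=\xi_i+\xi_{i+1}$ and $\eta'_i=\eta_i+\eta_{i+1}$. For $j=1,2$ we have
\[
B_0^{\sigma^i}=\xi_i\wedge\eta_i,\qquad B_j^{\sigma^i}=\xi_i\wedge\eta_{i+j}+\xi_{i+j}\wedge\eta_i,\qquad \Theta_i=\xi'_i\wedge\eta'_{i+1}+\xi'_{i+1}\wedge\eta'_i .
\]
Let $\mathcal P$ be the span of the $3m$ independent forms $B_j^{\sigma^i}$, with $j=0,1,2$ and $i$ modulo $m$. Let $h$ be the inverse of $k$ modulo $m$, so that squaring on $K$ is $\sigma^h$.

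\begin{lemma}\label{lm:planes}
The two-dimensional subspaces of $U_k$ consisting of forms of rank at most $4$ are exactly the $m$ spaces $\langle\Theta_{i-1},\Theta_i\rangle$.
\end{lemma}
\begin{proof}
To $\beta=\sum a_{ji}B_j^{\sigma^i}\in\mathcal P$ attach the symmetric matrix $S$, indexed modulo $m$, with $S_{i,i+j}=a_{ji}$ for $j=0,1,2$ and zeros outside this band. Let $d$ be its diagonal and $r$ its vector of row sums. Let $e_i$ be the unit vectors and $\tau e_i=e_{i+h}$. For $\Theta_i$ we have $d=r=0$. For $\Psi^{\sigma^i}$ we have $d=\sum_{j<k}e_{i+jh}$ and $r=d+e_i+e_{i+1}=\tau d$. Hence $r=\tau d$ on all of $U_k$.

Suppose that $\beta\in U_k$ has rank at most $4$. Its coefficient matrix on the forms $\xi_i\wedge\eta_j$ has rank at most $2$, and differs from $S$ only by factors $\omega^{\pm1}$ in the corner entries. Two rows span its row space, so its nonzero columns lie in two cyclic intervals of length $5$. Since $m\ge13$, two consecutive columns $i_0,i_0+1$ vanish, and so do the same rows. If we start the basis at $i_0+1$, the corner entries are zero. Thus $S$ itself has rank at most $2$.

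Assume $d\ne0$, and put $p_i=\sqrt{d_i}$. The kernel of $S$ is orthogonal to $p$, so $p$ lies in the column space of $S$. As $S+pp^{\mathsf T}$ is alternating, we can write $S=pp^{\mathsf T}+pp'^{\mathsf T}+p'p^{\mathsf T}$. Writing $\Sigma$ for the sum of the coordinates, we get
\[
\tau d=r=(\Sigma p)(p+p')+(\Sigma p')p .
\]
If $\Sigma p=0$, the support of $d$ is invariant under the $m$-cycle $\tau$, which is impossible because $d_{i_0}=0$. Hence $\Sigma d\neq0$, and $p'$ is determined by $d$ up to a multiple of $p$. So $S$ is determined by $d$.

Now take a two-dimensional subspace as in the statement. It contains some $S'\ne0$ whose diagonal has sum zero, and so is zero. If it contained an $S$ with nonzero diagonal, then $S$ and $S+S'$ would be distinct with the same diagonal. This is impossible, so $d=r=0$ on the whole subspace.

For such an $S$, put $c_i=S_{i,i+1}+S_{i,i+2}+S_{i-1,i+1}$. Then $c_{i-1}+c_i=r_i=0$ and $c_{i_0}=0$. So all $c_i$ vanish, which means that $\beta=\sum S_{i,i+2}\Theta_i$. In the basis $\xi'_i,\eta'_i$, the matrix of $\beta$ is the weighted adjacency matrix of a path. It has rank at most $2$ exactly when no two disjoint edges have nonzero weight, that is, when $\beta\in\langle\Theta_{i-1},\Theta_i\rangle$ for some $i$. A vector space over $\Kb$ that is contained in a finite union of subspaces lies in one of them, and the lemma follows.
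\end{proof}

\begin{theorem}\label{th:equiv}
Let $m\geq13$, and let $k,l$ be coprime to $m$. Then $F_k$ and $F_l$ are CCZ-equivalent if and only if $l\equiv\pm k\pmod{2m}$, for any choices of $\alpha$. Hence the family has exactly $\varphi(m)$ classes. Moreover, $\Aut(F_k)=\langle T\rangle$ is cyclic of order $3m$.
\end{theorem}
\begin{proof}
Sufficiency follows from reflection and Lemma~\ref{lm:J}. Conversely, let $A^*U_l=U_k$. By Lemma~\ref{lm:planes}, $A^*$ maps the lines $\langle\Theta_i\rangle$ of $U_l$ to those of $U_k$ and respects their cyclic adjacency. So it acts on the indices by $i\mapsto\varepsilon i+c$, with $\varepsilon=\pm1$.

Put $E_i=\langle\xi'_i,\eta'_i\rangle$. This is the space of $\sigma^i$-semilinear maps $V\to\Kb$ composed with $D$. The smallest space $E$ with $\Theta_i\in\Lambda^2E$ is $E_i+E_{i+1}$. Hence $A^*$ also maps the spaces $E_i$ to one another, with the same sign $\varepsilon$. Squaring on $V^\vee$ commutes with $A^*$ and takes $E_i$ to $E_{i+h}$. Therefore $l\equiv\varepsilon k\pmod m$.

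After a reflection we may assume $l\equiv k\pmod m$, and then $\varepsilon=1$. By Lemma~\ref{lm:J} we may use the same $T$ for both functions. It remains to prove that $A\in\langle T\rangle$ and $l\equiv k\pmod{2m}$.

The map $T^*$ preserves $U_k$ and $U_l$ and shifts the indices by one, so we may assume $c=0$. Then $G=DAD^{-1}$ is $K$-linear and $G^*B_1=\lambda B_1$ for some $\lambda\in K^*$. Comparing the parts that are $K$-linear in $v$ gives $[Gv,TGw]=\lambda[v,Tw]$, so $TG=(\lambda/\det G)GT$. Write $\lambda/\det G=\rho^{q-1}$. Then $\rho^{-1}G$ commutes with $T$, so it is a power of $J$. We may thus assume $A=D^{-1}\rho D$.

Let $\mathcal T\subset\mathcal P$ be the span of the conjugates of $D^*B_0$ and $D^*B_1$. It is preserved by $A^*$. The identity $B_1^2=\Psi^2+\Psi+D^*B_0$, which also holds for $l$, shows that $B_1\in U_l+\mathcal T$. Hence $A^*B_1\in U_k+\mathcal T\subset\mathcal P$. On the other hand, $B_1=\xi_0\wedge\eta'_0+\xi'_0\wedge\eta_0$, and
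\[
A^*\xi'_0=\rho\xi'_0,\qquad A^*\eta_0'=\rho\eta'_0,\qquad A^*\xi_0=\omega\sum_{j=0}^{m-1}\rho^{\sigma^j}(\xi_j+\xi_{j+1}).
\]
So the coefficient of $\xi_3\wedge\eta_0$ in $A^*B_1$ is $\omega\rho(\rho+\rho^\sigma)^{\sigma^2}$. This coefficient vanishes on $\mathcal P$. Thus $\rho=1$, $A=1$ and $U_l=U_k$.

If $l\equiv k+m\pmod{2m}$, it follows that $\Tr(B_0)\in U_k$. But every nonzero element of $U_k$ involves a conjugate of $B_1$ or $B_2$. Hence $l\equiv k\pmod{2m}$.
\end{proof}

If $F$ is biprojective, then $\Aut(F)$ contains $K^*$, which has more than $3m$ elements. So, for $m\geq13$, no $F_k$ is equivalent to a member of F1 or of any other biprojective family. This covers the families of Gold, Carlet, Zhou--Pott, Taniguchi, G\"olo\u{g}lu and G\"olo\u{g}lu--K\"olsch (see \cite[Table 1]{GK}).

\section{Classification of the APN functions from Dillon's method}

For $b=(b_0,b_1,b_2)\in K^3$ put
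\[
\Delta(b)=b_0^qb_2^2+b_1^{q+1}b_2+b_0b_1^{2q}+b_0^{q^2}b_1^2 .
\]
The maps $b\mapsto(\rho^2b_0,\rho^{q+1}b_1,\rho^{q^2+1}b_2)$ preserve both the set of attained triples and the zero set of $\Delta$. We use the following counterpart of Lemma~\ref{lm:key}, which is proved in Section~\ref{sec:att}.

\begin{proposition}\label{pr:att}
There is an absolute constant $m_0$ such that, for $m\geq m_0$ and every $k$ coprime to $m$, the following triples are attained:
\begin{itemize}
\item[(a)] $b=(1,b_1,b_2)$ with $\Delta(b)\neq0$ and $b\neq(1,0,1)$;
\item[(b)] $b=(1,\ r+r^{-1},\ r^{q-1}+r^{1-q})$ with $r\in K\setminus\F_2$.
\end{itemize}
\end{proposition}

We take $m_0\geq13$.

\begin{theorem}\label{th:class}
Let $m\geq m_0$ and $\gcd(k,m)=1$. Then $F_{L_1,L_2}$ is APN if and only if, up to scaling, $L_2=L_1+L_1^\sigma$ and $L_1(s)$ is one of
\[
0,\qquad s^q+s,\qquad t_k(s),\qquad t_{k+m}(s).
\]
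These give, up to EA-equivalence, F1, Carlet's function $(xy,f)$, $F_k$ and $F_{k+m}$.
\end{theorem}
\begin{proof}
The first two functions are APN by Lemma~\ref{lm:key}, with $(u_1,u_2)=(\sqrt s,\sqrt s)$ and $(s,1)$. The others are APN by Theorem~\ref{th:main}. For the second function, the polar form is an invertible linear combination of conjugates of $D^*B_0$ and $D^*B_1$, which identifies it with $(xy,f)$.

Conversely, let $F_{L_1,L_2}$ be APN. The list is invariant under reflection, so we may assume $k\not\equiv-1\pmod m$. By \eqref{eq:crit} and Proposition~\ref{pr:att}(a), we have $\Delta(s,L_1(s),L_2(s))=0$ outside the set $R=\{s:L_2(s)^2=s^{q^2+1}\}$. For $d\ne0$ there are at most four $s$ with $s,s+d\in R$, because this prescribes $s^{q^2}d+sd^{q^2}$. So $|R|(|R|-1)\le2^{m+2}$, and $|R|<2^{m-3}$. A nonzero function of algebraic degree at most three is nonzero at $2^{m-3}$ points or more. Hence, identically in $s$,
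\begin{equation}\label{eq:id}
s^qL_2^2+L_1^{q+1}L_2+sL_1^{2q}+s^{q^2}L_1^2=0 .
\end{equation}

If $L_1=0$, then $L_2=0$. Suppose $L_1\neq0$. We work in the $K$-vector space of additive maps $K\to K$. If $L_1$ and $L_1^q$ are dependent, then $L_1=a\epsilon$ with $a\in K^*$ and $\epsilon$ a nonzero $\F_2$-valued linear form. By \eqref{eq:id}, $L_2$ vanishes on $\ker\epsilon$, so $L_2=a'\epsilon$. Then $a^2s^{q^2}+a'^2s^q+a^{2q}s=a^{q+1}a'$ has $2^{m-1}$ solutions, although it can have at most four. So $L_1$ and $L_1^q$ are independent.

The third derivative of \eqref{eq:id} gives $L_1\wedge L_1^q\wedge L_2=0$. Write $L_2=\beta^qL_1+\gamma L_1^q$. Then \eqref{eq:id} becomes
\[
L_1^2\,Y+L_1^{2q}\,Y'=0,\qquad Y=(s^q+\beta^2s+\beta L_1)^q,\quad Y'=\gamma^2s^q+s+\gamma L_1 .
\]
Its polar form gives $L_1^2\wedge Y=L_1^{2q}\wedge Y'$. Hence $Y=c_1L_1^2+cL_1^{2q}$ and $Y'=cL_1^2+c_2L_1^{2q}$ for some $c,c_1,c_2\in K$. Substituting back gives $c_1L_1^4+c_2L_1^{4q}=0$, so $c_1=c_2=0$. Therefore
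\begin{equation}\label{eq:two}
s^q+\beta^2s+\beta L_1=c^{1/q}L_1^2,\qquad \gamma^2s^q+s+\gamma L_1=cL_1^2 .
\end{equation}

\textbf{Case 1: $\beta\gamma\neq1$.} Here \eqref{eq:two} gives $\langle s,s^q\rangle=\langle L_1,L_1^2\rangle$. So $L_1=\lambda s+\mu s^q$ and $\lambda^2s^2+\mu^2s^{2q}\in\langle s,s^q\rangle$. As $k\not\equiv-1\pmod m$, this forces $\mu=0$ and $k\equiv1\pmod m$. After scaling, $L_1=s$, and \eqref{eq:id} reads $(L_2+s^2)(L_2+s^2+s)=0$. A vector space is not the union of two proper subspaces, so $L_2=s^2+s$ or $L_2=s^2$. The first possibility is in the list. The second is excluded by Proposition~\ref{pr:att}(b), which shows that $(s,s,s^2)$ is attained for $s=(r+r^{-1})^{-2}$.

\textbf{Case 2: $\beta\gamma=1$.} Scaling multiplies $\gamma$ by $\rho^{q-1}$ and preserves $\beta\gamma$, so we may take $\beta=\gamma=1$. Then $L_2=L_1+L_1^\sigma$, and \eqref{eq:two} gives $c\in\F_2$. If $c=0$, then $L_1=s^q+s$. If $c=1$, then $L_1=t_k+\epsilon$ for an $\F_2$-valued linear form $\epsilon$.

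Suppose $\epsilon\notin\{0,\Tr\}$. Then there is $s=u^2+u\notin\F_2$ with $u\in K$ and $\epsilon(s)=1$. Put $r=(1+u^{-1})^{(q+1)/2}$. We compute
\[
\frac{L_1(s)}{s^{(q+1)/2}}=\frac{u^q+u+1}{s^{(q+1)/2}}=r+r^{-1},\qquad
\frac{L_2(s)}{s^{(q^2+1)/2}}=\frac{u^{q^2}+u}{s^{(q^2+1)/2}}=r^{q-1}+r^{1-q}.
\]
Here $r\neq1$, since $u\notin\F_4$. By Proposition~\ref{pr:att}(b) this contradicts \eqref{eq:crit}. So $L_1$ is $t_k$ or $t_{k+m}$.
\end{proof}

\subsection{Attained triples}\label{sec:att}

The equations $(B_0,B_1,B_2)(v,w)=b$ define a curve whose degree grows with $q$, so the Weil bound is useful only when $k$ is small compared with $m$. We instead count fixed points of a root of Frobenius, as is done for Suzuki and Ree groups \cite[\S11]{DL}, on a variety of dimension at most $\sqrt m$. We need the following facts on $\ell$-adic cohomology over $\Kb$.
\begin{itemize}
\item[(C1)] Let $\Phi$ be an endomorphism of a smooth projective variety with zero differential, and let $Z$ be a locally closed subvariety with $\Phi^{-1}(Z)=Z$. Then $|Z^\Phi|=\sum_i(-1)^i\tr(\Phi\mid H^i_c(Z))$. This is the Lefschetz--Verdier formula together with the computation of local terms for contracting correspondences \cite[\S\S1.2, 2.1]{Var}.
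\item[(C2)] If $Z$ is defined over $K$, the eigenvalues of its Frobenius endomorphism on $H^i_c(Z)$ have absolute value at most $2^{mi/2}$ \cite{Del}.
\item[(C3)] If $Z\subset\mathbb A^N$ is defined by $e$ equations of degree at most $d$, then $\sum_i\dim H^i_c(Z)\le6\cdot2^e(ed+3)^{N+1}$ \cite{Katz}.
\end{itemize}

Let $G=\SL_2\times\SL_2$. For a power $Q$ of $2$, the Lang map $z\mapsto z^{-1}z^{(Q)}$ is a Galois \'etale cover of $G$ with group $G(\F_Q)$. We first give two lemmas on this cover.

\begin{lemma}\label{lm:conn}
Let $C=(c_{ij})$ and $C'=(c'_{ij})$ be in $\SL_2(\Kb)$, and let $H\subset\SL_2$. The Lang cover is connected over the curve $\{(hC,hC'):h\in H\}$ in each of the following cases.
\begin{itemize}
\item[(i)] $H$ is the diagonal torus, the entries $11$, $12$, $21$ of $C$ and $C'$ are nonzero, and $\nu(C)\ne\nu(C')$, where $\nu(C)=c_{11}^{Q+1}c_{12}^{Q-1}$.
\item[(ii)] $H$ is the upper unitriangular group and $c_{21}c'_{21}\neq0$. Moreover, either $c_{21}\neq c'_{21}$, or $C'=\mat1101C$ and $c_{21}\neq1$.
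\end{itemize}
\end{lemma}
\begin{proof}
Consider first the single equation $z^{(Q)}=zhC$ in $\SL_2$. The rows of $z$ span a plane over $\F_Q$. The group $\SL_2(\F_Q)$ acts faithfully on its $Q+1$ lines. Their slopes $x$ are the solutions of the condition that $(x^Q,1)$ is proportional to $(x,1)hC$.

In case (i), write $h=\mathrm{diag}(w,w^{-1})$ and $y=w^2$. This inseparable change of parameter does not affect Galois groups. Put $\kappa=c_{12}c_{21}$. After rescaling $x$ by $(c_{11}/c_{12})^{1/Q}$, the condition is
\[
y=\psi(x):=\nu(C)^{-1/Q}\,\frac{(1+\kappa)x^Q+\kappa}{x(x+1)^Q}.
\]
In case (ii), write $h=\mat1y01$. Multiplying $z$ on the right by a constant element of $H$, we may assume $C=\mat{c\theta}{1/c}{c}{0}$, where $c=c_{21}$. The condition is then
\[
y=\psi(x):=c^{-2}x^Q+x^{-1}+\theta,
\]
and replacing $C$ by $\mat1101C$ replaces $\theta$ by $\theta+1$.

In both cases $\psi$ has degree $Q+1$, with a simple pole and a pole of order $Q$. So the monodromy group is transitive and has order divisible by $Q$. It therefore contains every Sylow $2$-subgroup of $\SL_2(\F_Q)$, and is the whole group. Let $\psi'$ be the function attached to $C'$, and suppose that the joint monodromy group is smaller than $\SL_2(\F_Q)^2$. We apply Goursat's lemma.

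If $Q\geq4$, then $\SL_2(\F_Q)$ is simple, and the joint group is the graph of an automorphism. Automorphisms permute the point stabilizers, so $\psi=\psi'\circ\mu$ for a M\"obius map $\mu$. In case (i), $\mu$ fixes the two poles and $\infty$, which is the only zero of odd order. Hence $\mu$ is the identity, and the leading coefficients at $x=1$ give $\nu(C)=\nu(C')$. In case (ii), $\mu$ fixes $0$ and $\infty$, and the term $x^{-1}$ shows that it is the identity. So $(c,\theta)=(c',\theta')$. Both conclusions contradict the hypotheses.

If $Q=2$, the two cubic equations have the same quadratic resolvent. For $x^3+px+p'$ this is the Artin--Schreier extension of class $p^3/p'^2$, up to a constant. In case (i), the class is $(Y+1+\kappa)^6/Y^4$ with $Y=\nu(C)^{1/2}y$. Its polar part at infinity is $\nu(C)y^2$, so again $\nu(C)=\nu(C')$. In case (ii), the class is $c^2(y+\theta)^3$, which determines $c$. Replacing $\theta$ by $\theta+1$ changes the class by $(c^2+c)y$, which is trivial only for $c=1$. We reach the same contradictions.
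\end{proof}

The next proof uses quasirandomness of finite groups in the sense of Gowers \cite{Gow}.

\begin{lemma}\label{lm:mix}
Put $t=435$. Let $H_0,\dots,H_{n-1}$ be connected one-dimensional closed subgroups of $G$ over $\Kb$, any three consecutive ones of which generate $G$. Let $\mathcal L$ be a constructible $\Ql$-sheaf on $G$ with $R\Gamma_c(G,\mathcal L)=0$, and let $\mu:\prod H_l\to G$ be the product map. Then $H^i_c(\prod H_l,\mu^*\mathcal L)=0$ for $i>2n-\lfloor n/t\rfloor$.
\end{lemma}
\begin{proof}
We first show that the product map $\mu_t$ of $t$ consecutive subgroups has irreducible fibres of dimension $t-6$. Let $K'$ be a large finite field of definition, of order $N$. Let $E_l$ be the operator of averaging over $H_l(K')$ on the functions of mean zero on $G(K')$. Put $E=E_lE_{l+1}E_{l+2}$.

The operator $(EE^*)^6$ is convolution with the image of the uniform measure under the product map of $(H_lH_{l+1}H_{l+2}H_{l+2}H_{l+1}H_l)^6$. This map is dominant, since the closures of the successive powers grow in dimension until they form a subgroup. So the image measure is the sum of a measure with values $O(N^{-6})$ and a measure of total mass $O(N^{-1})$. Nontrivial irreducible representations of $G(K')$ have degree at least $N-1$. By Plancherel's formula, $\|E\|^{12}=O(N^{-1/2})$.

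A product of $145$ such operators therefore has norm $O(N^{-145/24})=o(N^{-6})$. Hence every fibre of $\mu_t$ has $(1+o(1))N^{t-6}$ points over $K'$. The Lang--Weil estimate gives the claim, because every component of a fibre has dimension at least $t-6$. In particular $\mu_t$ is flat. So $R\mu_{t!}\Ql$ lives in degrees at most $2t-12$, and its top cohomology sheaf is constant.

For a complex $\mathcal K$ on $G$ and $e$ consecutive subgroups with product map $\mu_e$, let $\mathrm{Av}\,\mathcal K$ be the direct image with compact supports of $(x,h)\mapsto\mathcal K_{x\mu_e(h)}$ along $h$, shifted by $[2e]$. This operation does not raise the top degree of $\mathcal K$. By the K\"unneth formula it preserves the condition $R\Gamma_c(G,\mathcal K)=0$.

If this condition holds and $e=t$, the top degree drops by at least one. Indeed, the stalk at $x$ is
\[
R\Gamma_c\bigl(G,\ \mathcal K(x\,\cdot)\otimes R\mu_{t!}\Ql\bigr)[2t].
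\]
The constant top sheaf contributes zero. If $\mathcal K$ lives in degrees at most $d$, the remaining sheaves contribute in degrees at most $d+(2t-13)+12-2t=d-1$.

Finally, $R\Gamma_c(\prod H_l,\mu^*\mathcal L)[2n]$ is the stalk at $1$ of the complex obtained from $\mathcal L$ by averaging over $H_{n-1},\dots,H_0$ in turn. This includes $\lfloor n/t\rfloor$ blocks of length $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:att}]
The lattice $\Lambda=\{(i,j)\in\mathbb Z^2: kj\equiv i\pmod m\}$ has index $m$. By Dirichlet's theorem it has a primitive vector $(a,n)$ with $1\leq n\leq\sqrt m$ and $|a|<\sqrt m$. We have $a\ne0$, since $\gcd(k,m)=1$. Reflection preserves the form of (a) and (b), so we may assume $a>0$. Complete $(a,n)$ to a basis of $\Lambda$ by $(a',-c)$, with $0\leq c<n$ and $a'n+ac=m$. Then $a'>0$. Put $Q=2^a$.

\textbf{Step 1: an equation in $G$.} We choose $X,A\in\SL_2(K)$ such that $X$ is not scalar, $\tr X=b_1$ and $\tr(XY_1)=b_2$, where $Y_1=AX^\sigma A^{-1}$. In case (b), take $X=\mathrm{diag}(r,r^{-1})$ and $A=\mat1110$.

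In case (a), take $X=\mat{b_1}110$. The matrices $Y_1\in\SL_2$ with $\tr Y_1=b_1^q$ and $\tr(XY_1)=b_2$ form the affine part of the conic
\[
y_0^2+y_1^2+y_2^2+b_1y_0y_1+b_1^qy_0y_2+b_2y_1y_2=0,
\]
where $(y_0,y_1)$ is the first row and $y_2=1$. The conic is smooth because $\Delta(b)\neq0$, so it has an affine $K$-point. By Fricke's identity, $\Delta(b)$ is the trace of the commutator of $X$ and $Y_1$. Hence these matrices have no common eigenvector over $\Kb$. In particular $Y_1$ is not scalar. It is thus conjugate to $X^\sigma$ in $\mathrm{GL}_2(K)=K^*\SL_2(K)$, which gives $A$.

Let $H$ be the reduced centralizer of $X$ in $\SL_2$. It is connected of dimension one, and $|H(K)|\geq2^m-1$. Put $\bH=\{(h,h):h\in H\}$, $\bA=(A,XA)$ and $\bM=(1,M)$. It suffices to find $z\in G(K)$ with
\begin{equation}\label{eq:z}
z^{-1}\bM z^\sigma\in\bH\bA .
\end{equation}
Indeed, let $z=(P,P')$ with $P^{-1}P^\sigma=hA$ and $P'^{-1}MP'^\sigma=XhA$. The matrix attached to $P'P^{-1}$ in \eqref{eq:X} is $PXP^{-1}$, and its image under $\sigma$ is $PhY_1h^{-1}P^{-1}$. So $b$ is attained.

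\textbf{Step 2: a root of Frobenius.} Write $X_l,A_l,H_l,\bH_l,\bA_l,\bM_l$ for the $\sigma^l$-conjugates of our data. Let $\cX$ be the set of sequences $(z_l)_{l\in\mathbb Z}$ in $G(\Kb)$ with
\[
z_{l+n}=z_l^{(Q)},\qquad z_l^{-1}\bM_lz_{l+1}=h_l\bA_l\quad\text{for some }h_l\in\bH_l .
\]
It is a closed subvariety of $G^n$, defined over $K$. The sequence $(h_l)$ satisfies $h_{l+n}=h_l^{(Q)}$ and gives a map to $\cY=\bH_0\times\dots\times\bH_{n-1}$. By Lang's theorem, applied to $\bM_0\cdots\bM_{n-1}$, the map $\cX\to\cY$ is isomorphic over $\Kb$ to the pullback of the Lang cover by
\[
\Pi(h)=h_0\bA_0h_1\bA_1\cdots h_{n-1}\bA_{n-1}.
\]

Define $\Phi(z)_l=z_{l+c}^{(2^{a'})}$, and define $\Phi$ on $\cY$ in the same way. As $(a',-c)\in\Lambda$, these are compatible endomorphisms of $\cX$ and $\cY$. As $a'n+ac=m$, the power $\Phi^n$ is the Frobenius over $K$. Since $a'>0$, the map $\Phi$ extends to $(\mathbb P^8)^n$ with zero differential, so (C1) applies.

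A fixed sequence satisfies $z_{l+j}=z_l^{(2^i)}$ for all $(i,j)\in\Lambda$, in particular for $(k,1)$ and $(m,0)$. Thus $\cX^\Phi$ is in bijection with the solutions of \eqref{eq:z} in $G(K)$. Likewise $|\cY^\Phi|=|H(K)|$.

Write the direct image of $\Ql$ under the Lang map as $\Ql\oplus\mathcal L$. Then $H^i_c(\cY)$ embeds in $H^i_c(\cX)$ with quotient $H_c^i(\cY,\Pi^*\mathcal L)$. We show that this quotient vanishes in high degrees.

\textbf{Step 3: $\cX$ is connected.} Choose $p_l\in\SL_2(\Kb)$, for $0\le l<n$, such that $p_l^{-1}X_lp_l$ is $\mathrm{diag}(r_l,r_l^{-1})$ with $r_l\ne1$ if $b_1\neq0$, and is $\mat1101$ if $b_1=0$. In case (b) take $p_l=1$. Put $p_n=p_0^{(Q)}$. Replacing $X_l$ by $p_l^{-1}X_lp_l$ and $A_l$ by $p_l^{-1}A_lp_{l+1}$ gives an isomorphic cover. By Step 1, the entry $21$ of each $A_l$ is nonzero. If $b_1\neq0$, so are the entries $11$ and $12$.

Identify $\bH_l$ with $H_l$. It suffices to fix $h_1,\dots,h_{n-1}$ so that Lemma~\ref{lm:conn} applies to
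\[
C=A_0h_1A_1\cdots h_{n-1}A_{n-1},\qquad C'=X_0\,C(h_1X_1,\dots,h_{n-1}X_{n-1}).
\]
Let $n=1$. If $b_1\neq0$, then $\nu(C')=r_0^{2Q}\nu(C)\neq\nu(C)$. If $b_1=0$, then $c_{21}^2=\tr(XY_1)=b_2\neq1$. So the lemma applies.

Let $n\geq2$ and $b_1=0$, and write $h_l=\mat1{y_l}01$. Then $c_{21}$ has degree one in each $y_l$, with nonzero coefficient of $y_1\cdots y_{n-1}$. The entry $c'_{21}$ is obtained by adding $1$ to every $y_l$, which changes the coefficient of $y_2\cdots y_{n-1}$. So a generic choice works.

Let $n\geq2$ and $b_1\neq0$, and write $h_l=\mathrm{diag}(w_l,w_l^{-1})$. The entries $c_{11},c_{12},c_{21}$ have nonzero coefficient of $w_1\cdots w_{n-1}$. The leading coefficient of $\nu(C)$ with respect to $w_2,\dots,w_{n-1}$ is $w_1^{-2Q}$ times a polynomial of degree $2Q$ in $w_1^2$. This polynomial is divisible by
\[
\bigl((A_0)_{11}(A_1)_{11}w_1^2+(A_0)_{12}(A_1)_{21}\bigr)^{Q+1}.
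\]
So it has exactly one root of multiplicity greater than $Q$, and that root is nonzero. For $\nu(C')$ the root is divided by $r_1^2\neq1$. Again a generic choice works.

Thus $\cX$ is connected. Being smooth, it is irreducible, and so $H_c^{2n}(\cY,\Pi^*\mathcal L)=0$.

\textbf{Step 4: further vanishing.} The group $G(\F_Q)$ acts trivially on $H^*_c(G)$, because $G$ is connected \cite[6.5]{DL}. Hence $R\Gamma_c(G,\mathcal L)=0$, and the same holds for every translate of $\mathcal L$. Up to a right translation, $\Pi$ is the product map of the groups
\[
\bH'_l=(\bA_0\cdots\bA_{l-1})\bH_l(\bA_0\cdots\bA_{l-1})^{-1}.
\]
To apply Lemma~\ref{lm:mix}, we check that three consecutive ones generate $G$. By conjugation it is enough to treat $l=0,1,2$.

We return to the coordinates of Step 1. Let $Z_0,Z_1,Z_2$ be the centralizers of $X$, $Y_1$ and $AA^\sigma X^{\sigma^2}(AA^\sigma)^{-1}$. After conjugation by $(1,X^{-1})$, the group $N$ generated by $\bH'_0,\bH'_1,\bH'_2$ contains
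\[
(h,h)\ \text{ for }h\in\langle Z_0,Z_1\rangle,\qquad (h,Y_1hY_1^{-1})\ \text{ for }h\in\langle Z_1,Z_2\rangle .
\]
In case (a), both $\langle Z_0,Z_1\rangle$ and $\langle Z_1,Z_2\rangle$ are connected and fix no line, so they equal $\SL_2$. Hence $N$ contains some $(1,x)$ with $x\neq1$.

In case (b), these two groups are the two Borel subgroups containing $Z_1$. In a suitable eigenbasis of $Y_1$, the group $N$ therefore contains
\[
\left(\mat1101\mat1011,\ \mat1101\mat10\lambda1\right),\qquad \lambda=r^{\pm2q}\notin\F_2 .
\]
The two components have traces $1$ and $\lambda$, so the cube of this element is $(1,x)$ with $x\ne1$.

In both cases $N$ projects onto each factor. Since $\SL_2(\Kb)$ is simple, $N=G$. Together with Step 3, this gives
\[
H^i_c(\cY,\Pi^*\mathcal L)=0\qquad\text{for } i>2n-j,\quad\text{where } j=\max(1,\lfloor n/t\rfloor)\geq\frac n{2t}.
\]

\textbf{Step 5: counting.} Take as variables the entries of $z_0,\dots,z_n$ and the $a$ successive squares of the entries of $z_0$. Then $\cX$ is defined by $O(\sqrt m)$ equations of degree at most two in $O(\sqrt m)$ variables. By (C3), its Betti numbers have sum $2^{O(\sqrt m\log m)}$, with an absolute implied constant. By (C2), the eigenvalues of $\Phi$ on $H^i_c(\cX)$ have absolute value at most $2^{mi/(2n)}$. So (C1) and Step 4 give
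\[
\bigl|\,|\cX^\Phi|-|H(K)|\,\bigr|\leq 2^{O(\sqrt m\log m)}\,2^{m(1-1/(4t))}.
\]
For $m$ larger than an absolute constant, the right-hand side is less than $2^m-1$. Hence \eqref{eq:z} has a solution.
\end{proof}

\section{Concluding remarks}

We have extended the family F2 of \cite{CLV} to all exponents, and determined the Walsh spectra and, for $m\geq13$, the CCZ-classes of the extension. Theorem~\ref{th:class} shows that, outside finitely many dimensions, adding terms $x^{2^i}y^{2^i}$ to F1 yields no further APN functions.

The constant $m_0$ is effective, but our proof gives a very large value, and we do not classify the functions $F_{L_1,L_2}$ for $m<m_0$. It would be interesting to find the least possible $m_0$ and the sporadic examples below it, if there are any. We have also not compared $F_k$ with every known non-biprojective family. The order of $\Aut(F_k)$ and the planes of Lemma~\ref{lm:planes} are invariants that can be used for this purpose.

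\end{document}
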